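\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Zag}{\mathscr{L}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title[The error term in the first moment]{The error term in the first moment of Maa{\ss} form symmetric square $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the first moment of Maa{\ss} form symmetric square $L$-functions, twisted by $\lambda_j(l^2)$, at any height on the critical line that is polynomial in the size $T$ of the spectral parameters. At the critical point we find a second main term, and we treat the sharp cutoff $t_j\le T$ for all $l\le T^{4/3-\epsilon}$. In mean square over $T$ and $l$ we determine the order of the error term, up to a factor $T^{\epsilon}$, for twists as large as $T^{2-\epsilon}$. The exponent $2$ is best possible, and the average over $l$ can be removed if and only if central values of even real Dirichlet $L$-functions satisfy the Lindel\"of hypothesis.
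\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $u_j$ run over an orthonormal basis of Hecke--Maa{\ss} cusp forms for $SL_2(\mathbb{Z})$, with Laplace eigenvalues $1/4+t_j^2$, Hecke eigenvalues $\lambda_j(n)$ and first Fourier coefficients $\rho_j(1)$. Put $\alpha_j:=|\rho_j(1)|^2/\cosh(\pi t_j)$, and let $L(\sym^2u_j,s)$ be the entire function equal to $\zeta(2s)\sum_n\lambda_j(n^2)n^{-s}$ for $\Re s>1$. The subject of this paper is the moment
\[
\M_1(l,s):=\sum_j\omega_T(t_j)\alpha_j\lambda_j(l^2)L(\sym^2u_j,s),\qquad
\omega_T(r):=\frac1{G\sqrt\pi}\int_T^{2T}e^{-(r-K)^2/G^2}dK.
\]
We fix a small $\eta>0$ and a large $B$, on which implied constants may depend. Our standing assumptions are
\begin{equation}\label{ranges}
T^{\eta}\ll G\ll T^{1-\eta},\qquad l\le T^B,\qquad s=1/2+it,\qquad t_*:=1+|t|\le T^B.
\end{equation}

Write $\zeta(s)=\chi(s)\zeta(1-s)$ and $\Theta_r(s):=\chi(s+2ir)\chi(s-2ir)$. There are two main terms,
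\begin{align*}
MT(l,s)&:=\frac2{\pi^2}\int_0^\infty\omega_T(r)\,r\tanh(\pi r)
\left(\frac{\zeta(2s)}{l^s}+\chi(s)\Theta_r(s)\frac{\zeta(2-2s)}{l^{1-s}}\right)dr,\\
ST(l,s)&:=-\frac{2\zeta(s)}{\pi}\int_0^\infty\omega_T(r)
\Bigl(\zeta(2s)P_l(s)+\Theta_r(s)\zeta(2-2s)P_l(1-s)\Bigr)dr,
\end{align*}
both defined at $s=1/2$ by continuity. Here, with $v_p$ the $p$-adic valuation,
\begin{equation}\label{Pdef}
P_l(w):=\prod_p\sum_{|j|\le v_p(l)}\left(\frac{1+p^{-2}}{p^{|j|w}}-\frac{2}{p^{1+|j+1|w}}\right),\qquad \Re w>0.
\end{equation}

\begin{thm}\label{thm line}
Assume \eqref{ranges} and put
\begin{gather*}
N:=\frac l{G^2}+\frac{lt_*}{TG},\qquad Y:=(T/G+t_*)^{1/2}+\min(t_*,T/G)^{2/3},\\
R:=l^{1/2}Y\min\left((N(N+l)t_*)^{1/6},((N+l)t_*)^{1/4}\right).
\end{gather*}
Then
\begin{equation}\label{line1}
\M_1(l,s)-MT(l,s)\ll T^\epsilon\left(T|\zeta(s)|+(lt_*)^{1/2}+R\right).
\end{equation}
For $|t|\le T$ we have more precisely
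\begin{equation}\label{line2}
\M_1(l,s)-MT(l,s)-ST(l,s)\ll T^\epsilon(1+|\zeta(s)|)\left(T^{1/2}t_*^{1/4}+(lt_*)^{1/2}\right)+T^\epsilon R.
\end{equation}
If $N\ll T^{-\eta}$, then $R$ can be omitted from both estimates.
\end{thm}

At the critical point we write
\[
E(T,l):=\M_1(l,1/2)-MT(l,1/2)-ST(l,1/2).
\]
This is to be compared with $T^2l^{-1/2}$, the scale of $MT(l,1/2)$.

\begin{thm}\label{thm point}
Assume \eqref{ranges}. Then $ST(l,1/2)\sim\frac2\pi|\zeta(1/2)|P_l(1/2)\,T\log T$, where $1\ll P_l(1/2)\ll l^\epsilon$, and
\begin{equation}\label{point}
E(T,l)\ll T^{1/2+\epsilon}+T^\epsilon\left(\frac{Tl}G\right)^{1/2}\min\left(l^{1/4},(l/G)^{1/3}\right).
\end{equation}
\end{thm}

\begin{thm}\label{thm sharp}
Let $c_0:=\frac32\gamma-\frac\pi4-\frac32\log(2\pi)$. For $l\ll T^{4/3}$ we have
\begin{multline}\label{sharp}
\sum_{t_j\le T}\alpha_j\lambda_j(l^2)L(\sym^2u_j,1/2)=\frac{T^2}{\pi^2l^{1/2}}\left(\log\frac Tl+c_0-\frac12\right)\\
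+O\left(T^\epsilon\bigl(T^{11/10}+T^{4/5}l^{3/8}+T^{2/3}l^{1/2}\bigr)\right).
\end{multline}
The same error term bounds $E(T,l)$, for every $G$ as in \eqref{ranges}.
\end{thm}

Thus there is a power saving for every $l\le T^{4/3-\eta}$, whatever the smoothing. Our principal result gives the true size of the error term and the true range of $l$. With $G$ independent of $T$, let
\[
\Delta(X,l):=\left(\frac1X\int_X^{2X}|E(T,l)|^2dT\right)^{1/2},\qquad X^\eta\le G\le X^{1-\eta}.
\]

\begin{thm}\label{thm mean}
For $G^2\le L\le X^{2-\eta}$ we have
\begin{equation}\label{mean1}
XL^{1/2}\ll\frac1L\sum_{L<l\le2L}\Delta(X,l)^2\ll X^{1+\epsilon}L^{1/2},
\end{equation}
and the upper bound also holds for $1\le L<G^2$. For each single $l\le X^{2-\eta}$,
\begin{equation}\label{mean2}
\Delta(X,l)\ll X^\epsilon\left(X^{1/2}l^{5/12}+l^{3/4}\right).
\end{equation}
\end{thm}

By \eqref{mean1} the relative error in mean square is $(L/X^2)^{3/4}X^{o(1)}$. The asymptotic formula therefore holds with a power saving for almost all pairs $(T,l)$ with $l\le T^{2-\eta}$, and no fixed power can be saved throughout $l\le T^2$. By \eqref{mean2} it holds for every $l\le X^{8/5-\eta}$ and almost all $T\in[X,2X]$.

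One would like the range $l\le T^{2-\eta}$ for every $T$, $l$ and $G$. We do not prove this. The next statement shows that it would imply a case of the Lindel\"of hypothesis.

\begin{cor}\label{cor Lindelof}
The following are equivalent.
\begin{enumerate}
\item[(i)] $L(1/2,\chi_d)\ll d^\epsilon$ for positive fundamental discriminants $d$ and every $\epsilon>0$.
\item[(ii)] For all $\eta,\epsilon>0$ one has $\Delta(X,l)\ll X^{1/2+\epsilon}l^{1/4}$, uniformly in $G$ and $l\le X^{2-\eta}$.
\item[(iii)] For all $\eta>0$ one has $\Delta(X,l)\ll X^2l^{-1/2}$, uniformly in $G$ and $l\le X^{2-\eta}$.
\end{enumerate}
Moreover, any reduction of the exponent $5/12$ in \eqref{mean2} would improve the Weyl bound for $L(1/2,\chi_d)$, $d>0$.
\end{cor}

These results sharpen those of Balkanova \cite[Theorems 1.1 and 1.2]{Bal}, which had improved on Ng \cite{Ng} and Tang \cite{Tang}. At the critical point she has one main term and the error $O(Tl^{5/6+\epsilon})$, which is nontrivial for $l<T^{3/4}$. On the critical line she assumes $|t|\ll T^{1-\epsilon}/G$ and $l\ll G^2T^{-\epsilon}$, and her error term contains $Tt_*^{1/6}l^{5/6}$. In that range $R$ is absent from Theorem \ref{thm line}. Outside it, \eqref{line1} with $l=1$ still saves a power over $T^2$ for $|t|\le T^{7/3-\eta}G^{1/3}$.

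For one part of the error term at the critical point, \cite[Corollary 4.10]{Bal} already gives $T^{1/2+\epsilon}(l/G)^{5/6}$, and estimates of this strength underlie the later work of Balkanova and Frolenkov \cite{BF1}. We therefore regard the second alternative in the minimum in \eqref{point} as known. For small $G$ it allows $l<T^{9/8}$, and under the Lindel\"of hypothesis the same argument allows $l<T^{3/2}$. The recent paper \cite{BF3} gains further by summing smoothly over the twist, which does not bound $|E(T,l)|$.

Section \ref{sec:prelim} collects the results that we quote. In Section \ref{sec:explicit} we put Balkanova's explicit formula, a relative of those in \cite{Z} and \cite{BF0}, into a form with an elementary kernel. This lets us use derivative tests in place of the uniform expansions of hypergeometric functions developed for large $t$ in \cite{Bal2,Fr} and applied in \cite{BF2}. The theorems are proved in Section \ref{sec:proofs}. Two ideas there go back to the work of Ivi\'c and Jutila \cite{IJ} on Hecke $L$-functions: that the continuous spectrum gives a term of order $T\log T$, and the passage from $\omega_T$ to a sharp cutoff. The comparison of Heath-Brown's fourth moment with the Weyl bound on a sparse set of discriminants also occurs in \cite{AR}.

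\section{Preliminary results}\label{sec:prelim}

The value of $\epsilon$ may change from line to line, and is always small in terms of $\eta$. A quantity is \emph{negligible} if it is $O(T^{-A})$ for every $A$. Let $e(x):=e^{2\pi ix}$ and $\tau_v(n):=\sum_{n_1n_2=n}(n_1/n_2)^v$.

For an even entire function $h$ that decays rapidly in horizontal strips, put $H(r):=r\tanh(\pi r)h(r)$. The Kuznetsov formula \cite{Kuz} states that
\begin{multline}\label{Kuz}
\sum_j\alpha_j\lambda_j(m)\lambda_j(n)h(t_j)+\frac1\pi\int_\R\frac{\tau_{ir}(m)\tau_{ir}(n)}{|\zeta(1+2ir)|^2}h(r)dr\\
=\frac{\delta_{m,n}}{\pi^2}\int_\R H(r)dr+\sum_{q\ge1}\frac{S(m,n;q)}q\phi\left(\frac{4\pi\sqrt{mn}}q\right),
\end{multline}
where $S(m,n;q)$ is the Kloosterman sum and $\phi(x):=\frac{2i}\pi\int_\R J_{2ir}(x)\frac{rh(r)}{\cosh\pi r}dr$. By the Mehler--Sonine integral (compare the proof of \cite[Lemma 4.4]{Bal}),
\begin{equation}\label{phi}
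\phi(x)=\frac2{\pi^2}\int_\R\cos(x\cosh u)g(u)du,\qquad g(u):=\int_\R H(r)e^{2iru}dr.
\end{equation}

Kuznetsov \cite[Theorem 6]{Kuz} also showed that
\[
\sum_{t_j\le T}\alpha_j\lambda_j(n)^2=T^2/\pi^2+O\bigl((nT)^\epsilon(T+n^{1/2})\bigr).
\]
Khan and Young \cite[Theorem 1.3]{KY} proved that $\sum_{T<t_j<T+U}|L(\sym^2u_j,1/2)|^2\ll UT^{1+\epsilon}$ for $T^{1/5+\epsilon}\le U\le T^{1-\epsilon}$. As $\alpha_j\ll t_j^\epsilon$ by \cite{HL}, the Cauchy--Schwarz inequality gives for $1\le U\le T$
\begin{equation}\label{window}
\sum_{|t_j-T|\le U}\alpha_j|\lambda_j(l^2)L(\sym^2u_j,1/2)|\ll(lT)^\epsilon(TU+l)^{1/2}(TU+T^{6/5})^{1/2}.
\end{equation}

For an integer $D\equiv0,1\pmod4$, Zagier's $L$-series is
\[
\Zag_D(s):=\frac{\zeta(2s)}{\zeta(s)}\sum_{q\ge1}\frac{\rho_q(D)}{q^s},\qquad
\rho_q(D):=\#\{x\bmod 2q:\ x^2\equiv D\bmod 4q\}.
\]
By \cite[Proposition 3]{Z} we have $\Zag_0(s)=\zeta(2s-1)$ and, for a fundamental discriminant $d$ (possibly $d=1$),
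\begin{equation}\label{Zfactor}
\Zag_{df^2}(s)=L(s,\chi_d)\sum_{ab\mid f}\mu(a)\chi_d(a)a^{-s}b^{1-2s}.
\end{equation}
On the critical line the finite sum is $O(f^\epsilon)$. Petrow and Young \cite{PY}, extending \cite{CI}, proved that $L(1/2+it,\chi_d)\ll(|d|t_*)^{1/6+\epsilon}$. Heath-Brown \cite[Theorem 2]{HB} proved that $\sum_{|d|\le Q}|L(1/2+it,\chi_d)|^4\ll(Qt_*)^{1+\epsilon}$. Hence
\begin{equation}\label{Zbounds}
\Zag_D(1/2+it)\ll(|D|t_*)^{1/6+\epsilon}\quad(D\ne0),\qquad
\sum_{0<|D|\le Q}|\Zag_D(1/2+it)|^4\ll(Qt_*)^{1+\epsilon}.
\end{equation}
For lower bounds we use Jutila's theorem \cite{J}: for some $c>0$,
\begin{equation}\label{Jutila}
\sum_{0<d\le Q}L(1/2,\chi_d)^2\sim cQ\log^3Q.
\end{equation}

\begin{lem}\label{lem Zsum}
For $M\ge1$ we have
\[
\frac1M\sum_{\substack{M\le|k|<2M\\k\ne-4l}}|\Zag_{k(k+4l)}(1/2+it)|^2\ll(Mlt_*)^\epsilon\min\left((M(M+l)t_*)^{1/3},((M+l)t_*)^{1/2}\right).
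\]
\end{lem}
\begin{proof}
The numbers $k(k+4l)$ are nonzero, are $O(M(M+l))$, and take each value at most twice. Apply either the first bound in \eqref{Zbounds}, or the Cauchy--Schwarz inequality and the second.
\end{proof}

\begin{lem}\label{lem count}
For coprime positive integers $l_1,l_2$ and $Q\ge1$ we have
\[
\sum_{\substack{uv\le Q\\l_1u\ne l_2v}}\frac1{\sqrt{uv}\,|\log(l_1u/l_2v)|}\ll(Q+l_1l_2)^{1/2+\epsilon}.
\]
\end{lem}
\begin{proof}
The terms with $|\log(l_1u/l_2v)|\ge1$ contribute $O(Q^{1/2+\epsilon})$. Any other term is $O(\sqrt{l_1l_2}/|k|)$, where $k=l_1u-l_2v$, and has $u\ll(Ql_2/l_1)^{1/2}$ and $k\ll(Ql_1l_2)^{1/2}$. Since $k$ determines $u$ modulo $l_2$, each $k$ arises $O(1+(Q/l_1l_2)^{1/2})$ times. It remains to sum over $k$.
\end{proof}

Finally, we recall van der Corput's derivative tests. If $j\in\{2,3\}$ and a real function $\varphi$ satisfies $|\varphi^{(j)}|\ge\lambda$ on an interval $I$, then
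\begin{equation}\label{vdC}
\int_Ia(u)e^{i\varphi(u)}du\ll\lambda^{-1/j}\Bigl(\sup_I|a|+\int_I|a'(u)|du\Bigr).
\end{equation}

\section{Explicit formula}\label{sec:explicit}

We call a function $h$ as in \eqref{Kuz} \emph{admissible} if it vanishes to second order at $\pm(n+1/2)i$ for $0\le n\le4$. Then $H$ is holomorphic for $|\Im r|\le5$, and vanishes at the points of $\frac i2\mathbb{Z}$ in this strip. A contour shift and Fourier inversion give
\begin{equation}\label{moments}
g(u),\,g'(u)\ll_h e^{-10|u|},\qquad\int_\R g(u)\cosh^nu\,du=0\quad(0\le n\le9).
\end{equation}
Put $Z_r(s):=\zeta(s+2ir)\zeta(s-2ir)$ and
\[
J_g(y):=\int_\R g(u)|\cosh u-y|^{s-1}du.
\]
Suppose that $|y|\ge4$ and $1/4\le\Re s\le1$. By \eqref{moments} we may subtract from $|\cosh u-y|^{s-1}$ its Taylor polynomial of degree two in $\cosh u$. Estimating the ranges $\cosh u\le|y|/2$ and $\cosh u>|y|/2$ separately, we find that
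\begin{equation}\label{Jtail}
J_g(y)\ll(1+|s|)^3|y|^{-3}\sup_u|g(u)|e^{10|u|}.
\end{equation}

The following is a form of \cite[Theorem 3.1]{Bal}. We include the proof, since we need a different expression for the weights.

\begin{thm}\label{thm explicit}
For admissible $h$ and $1/2\le\Re s<1$ we have
\begin{multline}\label{explicit}
\sum_jh(t_j)\alpha_j\lambda_j(l^2)L(\sym^2u_j,s)=
\frac1{\pi^2}\int_\R H(r)\left(\frac{\zeta(2s)}{l^s}+\chi(s)\Theta_r(s)\frac{\zeta(2-2s)}{l^{1-s}}\right)dr\\
-\frac{\zeta(s)}\pi\int_\R\frac{\tau_{ir}(l^2)Z_r(s)}{|\zeta(1+2ir)|^2}h(r)dr
-\frac{2\zeta(2s-1)}{\zeta(2-s)}\tau_{(1-s)/2}(l^2)h\left(\frac{1-s}{2i}\right)\\
+\frac{\chi(s)(2l)^{s-1}}{\pi^2}\sum_{m\ne\pm2l}\Zag_{m^2-4l^2}(s)J_g\left(\frac m{2l}\right).
\end{multline}
\end{thm}
\begin{proof}
From \eqref{phi}, \eqref{moments} and \eqref{vdC} we get $\phi^{(j)}(x)\ll_h\min(x^{8-j},x^{-1/2})$ for $j\le3$. Therefore
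\[
\Phi_s(y):=\int_0^\infty\phi(x)x^{-s}\cos(xy)dx
\]
is holomorphic for $1/2<\Re s<3$ and is $O((1+|y|)^{-3})$, locally uniformly in $s$.

Let $2<\Re s<3$. Apply \eqref{Kuz} to the pair $(l^2,n^2)$, multiply by $\zeta(2s)n^{-s}$ and sum over $n$. All sums converge absolutely. The diagonal gives the term with $\zeta(2s)$ in \eqref{explicit}, and the continuous spectrum gives the integral containing $Z_r(s)$. In the remaining term we apply Poisson summation in $n$ modulo $q$. Opening the Kloosterman sum and replacing $a$ by $ab$, we have
\[
\sum_{a\bmod q}S(l^2,a^2;q)e\left(\frac{am}q\right)
=\sum_{\substack{a,b\bmod q\\(b,q)=1}}e\left(\frac{b(a^2+am+l^2)}q\right)
=q\sum_{c\mid q}\mu(q/c)\rho_c(m^2-4l^2).
\]
So the Kloosterman sums contribute
\begin{equation}\label{dual}
(4\pi l)^{s-1}\sum_{m\in\mathbb{Z}}\Zag_{m^2-4l^2}(s)\Phi_s(m/2l).
\end{equation}
By the convexity bound this series continues to $1/2<\Re s<3$, $s\ne1$. When $s$ crosses the line $\Re s=1$, the poles $2ir=\pm(1-s)$ of $Z_r(s)$ cross the contour in the continuous spectrum. As in \cite[Section 3]{Bal}, their residues give the third term of \eqref{explicit}.

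Now let $1/2<\Re s<1$. Insert \eqref{phi} and a factor $e^{-\nu x}$ into $\Phi_s(y)$, integrate over $x$, and let $\nu\to0^+$. Dominated convergence gives
\[
\Phi_s(y)=\pi^{-2}\Gamma(1-s)\sin(\pi s/2)\bigl(J_g(y)+J_g(-y)\bigr).
\]
Since $\chi(s)=2(2\pi)^{s-1}\Gamma(1-s)\sin(\pi s/2)$, the series \eqref{dual} is the last line of \eqref{explicit} with the terms $m=\pm2l$ included. To evaluate these two terms, write $\Gamma_*:=\Gamma(1-s+2ir)\Gamma(1-s-2ir)$. Euler's beta integral yields
\begin{align*}
\int_\R e^{2iru}|2\sinh(u/2)|^{2s-2}du&=\frac2\pi\Gamma(2s-1)\sin(\pi s)\cosh(2\pi r)\Gamma_*,\\
\int_\R e^{2iru}(2\cosh(u/2))^{2s-2}du&=\frac{\Gamma_*}{\Gamma(2-2s)}.
\end{align*}
By the functional equation, $\zeta(2s-1)$ times the sum of these integrals equals
\[
2(2\pi)^{2s-2}\zeta(2-2s)\Gamma_*\,(\cosh2\pi r-\cos\pi s)=\zeta(2-2s)\Theta_r(s).
\]
This proves \eqref{explicit} for $\Re s>1/2$. In view of \eqref{Jtail}, it extends to $\Re s=1/2$ by continuity.
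\end{proof}

We now specialize to $\omega_T$. Let $g_0(u):=2\int_\R r\omega_T(r)\cos(2ru)dr$. Evaluating the Gaussian integral, we have
\begin{align}
g_0(u)&=e^{-G^2u^2}\sum_\pm\int_T^{2T}(K\pm iG^2u)e^{\pm2iKu}dK\label{g1}\\
&=\frac d{du}\left(e^{-G^2u^2}\frac{\cos2Tu-\cos4Tu}{2u}\right).\label{g2}
\end{align}
We abbreviate $J_{g_0}$ to $J$.

\begin{cor}\label{cor explicit}
Assume \eqref{ranges}, and let $B'$ be large in terms of $B$. Then
\[
\M_1(l,s)=MT(l,s)+CT(l,s)+S(l,s)+O(T^\epsilon(lt_*)^{1/2}),
\]
where
\begin{align*}
CT(l,s)&:=-\frac{2\zeta(s)}\pi\int_0^\infty\omega_T(r)\frac{\tau_{ir}(l^2)Z_r(s)}{|\zeta(1+2ir)|^2}dr,\\
S(l,s)&:=\frac{\chi(s)(2l)^{s-1}}{\pi^2}\sum_{\substack{|k|\le T^{B'}\\k\ne0,-4l}}\Zag_{k(k+4l)}(s)J\left(1+\frac k{2l}\right).
\end{align*}
\end{cor}
\begin{proof}
The entire function $\omega_T$ and its derivative are negligible on $|r|\le5$. By interpolation there is a polynomial $p$ of degree at most $9$, with negligible coefficients, such that $h(r)=\omega_T(r)+\omega_T(-r)-p(r^2)e^{-r^2}$ is admissible. Apply \eqref{explicit} with $m=2l+k$. Up to negligible errors, the left-hand side is $\M_1(l,s)$ and the two integrals give $MT(l,s)+CT(l,s)$. The third term is $O(T^\epsilon(lt_*)^{1/2})$, because $h$ is bounded for $|\Im r|\le5$.

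Both $g(u)$ and $g_0(u)$ are $O(T^2e^{-10|u|})$. By \eqref{Jtail} and \eqref{Zbounds}, the terms with $|k|>T^{B'}$ contribute $O(1)$. Moreover, $g-g_0$ is uniformly negligible, and hence is $O(T^{-A}e^{-5|u|})$. So in the other terms $J_g$ may be replaced by $J$.
\end{proof}

\section{Proof of main theorems}\label{sec:proofs}

We fix an even smooth function $w$, equal to $1$ on $[-1,1]$ and supported on $[-2,2]$. We shall also use the identity
\begin{equation}\label{omega av}
\omega_T(r)=\frac1{G\sqrt\pi}\int_\R e^{-v^2/G^2}\mathbf 1_{(T+v,2T+v]}(r)dv,
\end{equation}
in which the range $|v|>G\log T$ is negligible.

\subsection{Proof of Theorem \ref{thm line}}

\begin{lem}\label{lem J}
Assume \eqref{ranges}, and let $\delta:=|y-1|$ satisfy $T^{-B'}\le\delta\le T^{B'}$. Then $J(y)\ll T^\epsilon Y/\delta$. If $\delta\ge T^\epsilon(G^{-2}+t_*/(TG))$, then $J(y)$ is negligible.
\end{lem}
\begin{proof}
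Let $F(u):=\cosh u-y$. With a small absolute constant $c$, put
\[
u_0:=c\min(\delta^{1/2},T\delta/t_*),\qquad u_1:=G^{-1}\log T,\qquad U_0:=\min(u_0,u_1).
\]
The range $|u|\ge u_1$ is negligible by \eqref{g1}.

We begin with the part $J_0$ of $J(y)$ cut out by $w(u/U_0)$. In the complex disc $|u|\le4U_0$ we have $|F|\asymp\delta$ and $|tF'/F|\le T$. Insert \eqref{g1}. By Cauchy's estimates, the phase $\varphi(u)=\pm2Ku+t\log|F(u)|$ satisfies $|\varphi'|\ge T$ and $\varphi^{(j)}\ll TU_0^{1-j}$ for $j\ge1$. The $j$th derivative of the amplitude is $O(T\delta^{-1/2}(U_0^{-1}\log T)^j)$. Repeated integration by parts shows that $J_0$ is negligible if $TU_0\ge T^\epsilon$. This proves the second assertion, since its hypothesis gives $U_0=u_1$, and $Tu_1\gg T^\eta$. If $TU_0<T^\epsilon$, then $U_0=u_0$. As $\delta\ll u_0^2+u_0t_*/T$, the trivial estimate gives
\[
J_0\ll T^2u_0\delta^{-1/2}\ll\bigl((Tu_0)^2+(Tu_0)^{3/2}t_*^{1/2}\bigr)/\delta\ll T^{2\epsilon}t_*^{1/2}/\delta.
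\]

By symmetry it remains to consider $u_0\le u\ll u_1$. We decompose this range smoothly into pieces on which $u\asymp U$ and $|F(u)|\asymp V$, where $V\ll\delta+U^2$. The region where $|F|$ is below a large negative power of $T$ is estimated trivially, and this leaves $O(\log^2T)$ pieces. Each is supported on $O(1)$ intervals of length $O(\ell)$, where $\ell:=\min(U,V/U)$.

For $u\asymp U$ we can write $g_0(u)=\sum_\kappa a_\kappa(u)e^{i\kappa u}$ with $a_\kappa^{(j)}\ll TU^{-1-j}$. If $TU\ge1$, this follows from \eqref{g2} with $\kappa\in\{\pm2T,\pm4T\}$. If $TU<1$, we take only $\kappa=0$ and use $g_0^{(j)}\ll T^{2+j}$. Thus each piece is a sum of integrals
\[
I=\int a(u)e^{i\varphi(u)}du,\qquad\varphi(u)=\kappa u+t\log|F(u)|,\qquad a^{(j)}\ll TU^{-1}V^{-1/2}\ell^{-j}.
\]
Since $(\log|F|)^{(j)}\ll\ell^{-j}$ for $j\ge1$, integration by parts shows that $I$ is negligible unless
\begin{equation}\label{survive}
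T\ell\le T^\epsilon t_*.
\end{equation}
We have
\[
\varphi''=\frac{t(1-y\cosh u)}{F^2},\qquad\varphi'''=-\frac{t\sinh u\,\bigl(yF+2(1-y\cosh u)\bigr)}{F^3},
\]
and $1-y\cosh u=(1-y)\cosh u-(\cosh u-1)$. The last expression has size $\delta+U^2$, except possibly when $y<1$ and $\delta\asymp U^2$. Outside this exceptional case
\begin{equation}\label{second}
I\ll\frac{TV^{1/2}}{Ut_*^{1/2}(\delta+U^2)^{1/2}}.
\end{equation}
For $|t|\ge1$ this is \eqref{vdC}, and for $|t|<1$ it follows from $\ell\ll V(\delta+U^2)^{-1/2}$.

If $\delta$ exceeds a large multiple of $U^2$, then $u_0\ll U$ forces $u_0=cT\delta/t_*$. So $T/U\ll t_*/\delta$, and \eqref{second} gives $I\ll t_*^{1/2}/\delta$. If $\delta\ll U^2$, then $\ell\asymp V/U$, and \eqref{survive} and \eqref{second} give $I\ll T^\epsilon(TU)^{1/2}U^{-2}\ll T^\epsilon(T/G)^{1/2}/\delta$.

In the exceptional case we have $V\asymp\delta\asymp U^2$, $y\ge1/2$ and $F\ge\delta$. Where $|1-y\cosh u|\ge\delta/8$ we have $|\varphi''|\gg|t|U^{-2}$, and on the remaining interval $|\varphi'''|\gg|t|U^{-3}$. Hence $I\ll TUt_*^{-1/3}/\delta$, by \eqref{vdC} or trivially. As \eqref{survive} and $U\ll u_1$ give $TU\ll T^\epsilon\min(t_*,T/G)$, we conclude that $I\ll T^\epsilon\min(t_*,T/G)^{2/3}/\delta$.
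\end{proof}

\begin{cor}\label{cor S}
We have $S(l,s)\ll T^\epsilon R+1$. If $N\ll T^{-\eta}$, then $S(l,s)$ is negligible.
\end{cor}
\begin{proof}
Lemma \ref{lem J} with $\delta=|k|/(2l)$ gives
\[
S(l,s)\ll T^\epsilon l^{1/2}Y\sum_{\substack{0<|k|\le NT^\epsilon\\k\ne-4l}}\frac{|\Zag_{k(k+4l)}(s)|}{|k|}+T^{-A}.
\]
The sum is empty if $N\ll T^{-\eta}$. In general we split it dyadically and apply the Cauchy--Schwarz inequality and Lemma \ref{lem Zsum}.
\end{proof}

\begin{lem}\label{lem CT}
Assume \eqref{ranges}. Then $CT(l,s)\ll T^\epsilon(T|\zeta(s)|+t_*^{1/2})$. If $|t|\le T$, then
\[
CT(l,s)=ST(l,s)+O\left(T^\epsilon|\zeta(s)|\bigl(T^{1/2}t_*^{1/4}+(lt_*)^{1/2}\bigr)\right).
\]
\end{lem}
\begin{proof}
The error term in the mean square of $\zeta$ on the critical line up to height $V$ is $O(V^{1/3+\epsilon})$, see \cite{Bl}. Hence $\int_0^{3T}|Z_r(s)|dr\ll T^\epsilon(T+t_*^{1/3})$. The first claim follows, since $\tau_{ir}(l^2)\ll l^\epsilon$, $1/\zeta(1+2ir)\ll\log(2+|r|)$ and $\zeta(s)\ll t_*^{1/6+\epsilon}$.

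Let $|t|\le T$. By continuity we may assume $t\ne0$. By \eqref{omega av} it is enough to evaluate
\begin{equation}\label{CI}
\int_I\tau_{ir}(l^2)Z_r(s)|\zeta(1+2ir)|^{-2}dr
\end{equation}
for intervals $I\subset[2T/3,3T]$. On these we have $2r\pm t\asymp T$.

\emph{Truncation of $1/\zeta$.} By the prime number theorem with the classical error term and partial summation, the series $\sum\mu(a)a^{-1-2ir}$ converges to $1/\zeta(1+2ir)$, and its terms with $a>\exp(\log^3T)$ have a negligible sum. Put $a_0:=(lT)^3$. The Montgomery--Vaughan mean value theorem gives
\[
\int_I\Bigl|\frac1{\zeta(1+2ir)}-\sum_{a\le a_0}\frac{\mu(a)}{a^{1+2ir}}\Bigr|^2dr\ll1+\sum_{a_0<a\le\exp(\log^3T)}\frac{T+a}{a^2}\ll\log^3T.
\]
The fourth moment of $\zeta$ gives $\int_I|Z_r(s)|^2dr\ll T^{1+\epsilon}$. So at the cost of $O(T^{1/2+\epsilon})$ we can replace $\tau_{ir}(l^2)|\zeta(1+2ir)|^{-2}$ in \eqref{CI} by
\[
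\sum_{d\mid l^2}\sum_{a,b\le a_0}\frac{\mu(a)\mu(b)}{ab}\left(\frac{da}{lb}\right)^{2ir}.
\]

\emph{Expansion of $Z_r(s)$.} Let $Q:=Tt_*^{1/2}$. Shift the contour in $\int_{(2)}Z_r(s+z)Q^ze^{z^2}dz/z$ to $\Re z=-2$ and use $Z_r(s)=\Theta_r(s)Z_r(1-s)$. The poles of $Z_r$ have negligible residues, so up to a negligible error
\begin{equation}\label{afe}
Z_r(s)=\sum_{m,n\ge1}\left(\frac mn\right)^{2ir}\frac1{2\pi i}\int_{(2)}\left(\frac{Q^z}{(mn)^{s+z}}+\frac{\Theta_r(s-z)Q^{-z}}{(mn)^{1-s+z}}\right)e^{z^2}\frac{dz}z.
\end{equation}
On each line of integration used below, the part $|\Im z|>\log T$ is negligible. For $\Re z\ll1$, $|\Im z|\le\log T$ and $\xi\in\R$ we claim that
\begin{equation}\label{Theta int}
\int_I\Theta_r(s-z)e^{2ir\xi}dr\ll T^{2\Re z+\epsilon}\min\bigl(Tt_*^{-1/2},\,t_*^{1/2}/|\xi|\bigr).
\end{equation}
By Stirling's formula, $\Theta_r(s-z)/\Theta_r(s)$ has supremum and total variation $O(T^{2\Re z+\epsilon})$ on $I$. Also $\Theta_r(s)=e^{i\vartheta(r)}$ with $\vartheta'\ll t_*/T$ and $\vartheta''=8t/(4r^2-t^2)+O(T^{-3})$. So the first bound in \eqref{Theta int} follows from \eqref{vdC}, or is trivial. It implies the second unless $|\xi|$ exceeds a large multiple of $t_*/T$, and then one integration by parts suffices.

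\emph{The terms with $dam\ne lbn$.} Moving the contour to the right, we may restrict the two parts of \eqref{afe} to $mn\le M$, where $M=QT^\epsilon$ and $M=T^{2+\epsilon}/Q$ respectively. We then move it to $\Re z=\epsilon$. With $\xi=\log(dam/lbn)$, the integral over $r$ is $O(T^\epsilon/|\xi|)$ in the first part and $O(T^\epsilon t_*^{1/2}/|\xi|)$ in the second. Write $d/l=l_1/l_2$ in lowest terms, so that $l_1l_2\le l$, and put $u=am$, $v=bn$. For $ab\asymp D$ we have $(ab)^{-1}(mn)^{-1/2}\asymp(Duv)^{-1/2}$ and $uv\ll DM$. By the divisor bound and Lemma \ref{lem count},
\[
\sum_{\substack{ab\asymp D,\ mn\le M\\\xi\ne0}}\frac1{ab\sqrt{mn}\,|\xi|}\ll T^\epsilon D^{-1/2}(DM+l)^{1/2}\ll T^\epsilon(M+l)^{1/2}.
\]
These terms therefore contribute $O(T^\epsilon(T^{1/2}t_*^{1/4}+(lt_*)^{1/2}))$ to \eqref{CI}.

\emph{The terms with $dam=lbn$.} For given $a,b,d$, the solutions $(m,n)$ correspond to integers $k\ge1$, with $mn=k^2dalb/(da,lb)^2\ge k^2ab/(l(a,b)^2)$. Estimating on $\Re z=\epsilon$, we see that removing the condition $a,b\le a_0$ costs $O(T^{1+\epsilon}l^{1/2}a_0^{-1/3})=O(T^\epsilon)$. A comparison of Euler factors gives, for $\Re z>1/2$,
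\[
\sum_{d\mid l^2}\ \sum_{dam=lbn}\frac{\mu(a)\mu(b)}{ab(mn)^z}=\zeta(2z)P_l(z).
\]
We are left with the integral over $r\in I$ of
\[
\frac1{2\pi i}\int_{(\epsilon)}\Bigl(\zeta(2s+2z)P_l(s+z)Q^z+\Theta_r(s-z)\zeta(2-2s+2z)P_l(1-s+z)Q^{-z}\Bigr)e^{z^2}\frac{dz}z.
\]
Move the contour to $\Re z=-1/2+\epsilon$. The residue at $z=0$ is the bracket in the definition of $ST(l,s)$. The residues at $z=\pm(s-1/2)$ cancel, because $\Theta_r(1/2)=1$. On the new line the factors $P_l$ are $O(l^\epsilon)$ and the zeta factors are $O((t_*+|z|)^{1/2})$. By \eqref{Theta int} with $\xi=0$, this line contributes
\[
\ll T^\epsilon t_*^{1/2}\bigl(TQ^{-1/2}+Q^{1/2}t_*^{-1/2}\bigr)\ll T^{1/2+\epsilon}t_*^{1/4}.\qedhere
\]
\end{proof}

Theorem \ref{thm line} is obtained by inserting Corollary \ref{cor S} and Lemma \ref{lem CT} into Corollary \ref{cor explicit}.

\subsection{Proof of Theorem \ref{thm point}}

For $t=0$ we have $N\asymp l/G^2$ and $Y\asymp(T/G)^{1/2}$, so \eqref{line2} gives \eqref{point}. Here the term $l^{1/2}$ is absorbed by the first term of \eqref{point} if $l\le T$, and by the second otherwise.

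Expanding at $s=1/2$, and using Stirling's formula and $\frac{\Gamma'}\Gamma(1/4)=-\gamma-\pi/2-3\log2$, we find that
\begin{align}
MT(l,1/2)&=\frac2{\pi^2l^{1/2}}\int_0^\infty r\omega_T(r)\left(\log\frac rl+c_0\right)dr+O(1),\label{MThalf}\\
ST(l,1/2)&=-\frac{2\zeta(1/2)}\pi\int_0^\infty\omega_T(r)\left(P_l(1/2)\Bigl(\log\frac r\pi+2\gamma\Bigr)+P_l'(1/2)\right)dr+O(1).\notag
\end{align}
At the point $1/2$, the Euler factor in \eqref{Pdef} is $1+p^{-2}-2p^{-3/2}>0$ if $p\nmid l$. If $p\mid l$, it is at least $(1-1/p)^2(1+2p^{-1/2})$, which exceeds $1$ for $p\ge5$. Hence $1\ll P_l(1/2)\ll l^\epsilon$ and
\[
\frac{P_l'(1/2)}{P_l(1/2)}\ll1+\sum_{p\mid l}\frac{\log p}{p^{1/2}}\ll(\log T)^{1/2}.
\]
Since $\zeta(1/2)<0$, the asymptotic formula for $ST(l,1/2)$ follows.

\subsection{Proof of Theorem \ref{thm sharp}}

Let
\[
E^\sharp(T,l):=\sum_{T<t_j\le2T}\alpha_j\lambda_j(l^2)L(\sym^2u_j,1/2)-\frac2{\pi^2l^{1/2}}\int_T^{2T}r\left(\log\frac rl+c_0\right)dr.
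\]
The function $\mathbf 1_{(T,2T]}-\omega_T$ is bounded, and its values at distance more than $G\log T$ from $T$ and $2T$ contribute negligibly. So \eqref{window}, \eqref{MThalf} and Theorem \ref{thm point} give, for $l\le T^2$ and any $G$ as in \eqref{ranges},
\begin{equation}\label{unsmooth}
E^\sharp(T,l)\ll T^\epsilon\left((TG+l)^{1/2}(TG+T^{6/5})^{1/2}+T^{1/2}l^{3/4}G^{-1/2}\right).
\end{equation}
If $T\ge l^{3/4}$, we choose $G=T^\epsilon\max\bigl(1,\min(l^{1/2}T^{-1/3},l^{3/4}T^{-3/5})\bigr)$. Then $l\le TG$, and
\[
E^\sharp(T,l)\ll T^\epsilon\bigl(TG+T^{11/10}G^{1/2}+T^{1/2}l^{3/4}G^{-1/2}\bigr)\ll T^\epsilon\bigl(T^{11/10}+T^{4/5}l^{3/8}+T^{2/3}l^{1/2}\bigr).
\]
If $l^{1/2}\le T<l^{3/4}$, the choice $G=l^{1/4}$ in \eqref{unsmooth} gives $E^\sharp(T,l)\ll l^{1+\epsilon}$. By \eqref{window}, the forms with $t_j\le2l^{1/2}$ contribute $O(l^{1+\epsilon})$ in absolute value, and so does the corresponding part of the integral.

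In \eqref{sharp} we have $l\ll T^{2/3}l^{1/2}$, so summing over dyadic intervals proves that formula. The assertion about $E(T,l)$ follows from \eqref{sharp}, \eqref{omega av}, \eqref{MThalf} and the bound $ST(l,1/2)\ll T^{1+\epsilon}$.

\subsection{Proof of Theorem \ref{thm mean} and Corollary \ref{cor Lindelof}}

In this subsection $s=1/2$, $T\asymp X$ and $l\ll X^{2-\eta}$. We write $S(T)$ for $S(l,1/2)$. By Corollary \ref{cor explicit} and Lemma \ref{lem CT},
\begin{equation}\label{ES}
E(T,l)=S(T)+O\bigl(X^\epsilon(X+l)^{1/2}\bigr).
\end{equation}
For $1\le k\le l$ put
\[
z_k:=\Zag_{k(k+4l)}(1/2),\qquad v_k:=\arcosh\left(1+\frac k{2l}\right)=\sqrt{k/l}\,\bigl(1+O(k/l)\bigr).
\]

\begin{lem}\label{lem expansion}
Up to a negligible error,
\begin{equation}\label{expansion}
S(T)=\frac1{\pi^2\sqrt{2l}}\sum_{k=1}^lz_k\,\Im\left(b_k(2T)e^{4iTv_k}-b_k(T)e^{2iTv_k}\right),
\end{equation}
where, for $K\asymp X$ and $j\ge0$,
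\begin{equation}\label{bk}
b_k(K)=\frac{2\sqrt{\pi K}}{v_k\sqrt{\sinh v_k}}\left(e^{-G^2v_k^2}+O(X^{-\eta/2})\right),\qquad b_k^{(j)}(K)\ll X^{1/2-j}(l/k)^{3/4}.
\end{equation}
\end{lem}
\begin{proof}
The terms of $S(T)$ with $|k|>l$ are negligible by Lemma \ref{lem J}. Let $0<|k|\le l$ and $y=1+k/(2l)$. Put $w_k=0$ if $k<0$, and $w_k(u)=w(4(|u|-v_k)/v_k)$ if $k>0$. The function $(1-w_k(u))|\cosh u-y|^{-1/2}$ is smooth, with $j$th derivative $O(l^{(1+j)/2})$. Its integral against \eqref{g1} is negligible, since each integration by parts saves a factor $T/(G+l^{1/2})\gg X^{\eta/2}$.

For $k>0$ write $v=v_k$ and $a(u)=e^{-G^2u^2}/u$. By \eqref{g2}, the remaining part of $J(y)$ is the imaginary part in \eqref{expansion}, with
\[
b_k(K):=\int_0^\infty w_k(u)\frac{2Ka(u)-ia'(u)}{|\cosh u-\cosh v|^{1/2}}e^{2iK(u-v)}du.
\]
The substitution $u=v(1+x)$ turns this into
\[
b_k(K)=\frac1{\sqrt{v\sinh v}}\int_\R\left(2Kf_1(x)+v^{-1}f_2(x)\right)|x|^{-1/2}e^{2iKvx}dx.
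\]
Here $f_1$ and $f_2$ do not depend on $K$, are supported on $[-1/2,1/2]$, and have uniformly bounded derivatives of each order. Moreover $f_1(0)=e^{-G^2v^2}$. For such a function $f$ and $\lambda\ge1$ one has the classical expansion
\[
\int_\R f(x)|x|^{-1/2}e^{i\lambda x}dx=\sqrt{2\pi/\lambda}\,f(0)+O(\lambda^{-3/2}).
\]
Applying $\lambda\,d/d\lambda$ to this integral replaces $f$ by $-f/2-xf'$, a function of the same kind. Since $Kv\gg X^{\eta/2}$, we obtain \eqref{bk}.
\end{proof}

\begin{lem}\label{lem upper}
We have
\[
\Delta(X,l)^2\ll X^\epsilon(X+l)+X^\epsilon\sum_{k=1}^l\left(\frac{Xl^{1/2}}{k^{3/2}}+\frac lk\right)z_k^2.
\]
\end{lem}
\begin{proof}
By \eqref{ES} it suffices to bound the mean square of \eqref{expansion}. We treat the two exponentials and the $O(\log X)$ ranges $M\le k<2M$ separately. In such a range $|v_k-v_{k'}|\asymp|k-k'|/\sqrt{Ml}$. Majorize $\mathbf 1_{[X,2X]}$ by a smooth function of $T/X$, open the square and integrate by parts twice. By \eqref{bk}, the range contributes
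\[
\ll\frac{Xl^{1/2}}{M^{3/2}}\sum_{k,k'}\frac{|z_kz_{k'}|}{(1+X|v_k-v_{k'}|)^2}
\ll\frac{Xl^{1/2}}{M^{3/2}}\left(1+\frac{\sqrt{Ml}}X\right)\sum_kz_k^2.\qedhere
\]
\end{proof}

By Lemma \ref{lem Zsum}, the sum of $z_k^2$ over $k\asymp M\le l$ is $O(X^\epsilon M\min((Ml)^{1/3},l^{1/2}))$. Hence $\sum_kk^{-3/2}z_k^2\ll X^\epsilon l^{1/3}$ and $\sum_kk^{-1}z_k^2\ll X^\epsilon l^{1/2}$, and \eqref{mean2} follows.

When $l$ also varies, each $D$ has $O(D^\epsilon)$ representations as $k(k+4l)$. So for $M\le2L$ the second bound in \eqref{Zbounds} gives
\[
\sum_{L<l\le2L}\ \sum_{k\asymp M}\Zag_{k(k+4l)}(1/2)^2\ll X^\epsilon\sum_{0<D\ll ML}\Zag_D(1/2)^2\ll X^\epsilon ML.
\]
By Lemma \ref{lem upper}, the average in \eqref{mean1} is therefore $O(X^\epsilon(XL^{1/2}+L))$. As $L\le X^2$, this is the required upper bound.

\begin{lem}\label{lem lower}
Let $G^2\le l\ll X^{2-\eta}$, and suppose that $d=l+1$ is a fundamental discriminant. Then
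\[
|L(1/2,\chi_d)|\ll\frac{\Delta(X,l)}{X^{1/2}l^{1/4}}+1.
\]
\end{lem}
\begin{proof}
Fix a nonzero smooth function $W\ge0$ supported on $[1,2]$. For $n\in\{1,4\}$ let
\[
I_n:=\frac1{X^{3/2}l^{1/4}}\int_\R S(T)e^{-2iTv_n}W(T/X)dT.
\]
Since $X^{2\eta}\le l\ll X^{2-\eta}$, the error term in \eqref{ES} is $O(X^{1/2}l^{1/4})$. Hence $I_n\ll\Delta(X,l)X^{-1/2}l^{-1/4}+1$ by the Cauchy--Schwarz inequality.

Now insert \eqref{expansion}, whose frequencies are $\pm2v_k$ and $\pm4v_k$. A frequency at distance $\gg l^{-1/2}\gg X^{\eta/2-1}$ from $2v_n$ contributes negligibly, by \eqref{bk} and integration by parts. For $n=1$ this leaves only $2v_1$, and for $n=4$ it leaves only $2v_4$ and $4v_1$. As $l\ge G^2$, we have $e^{-G^2v_n^2}\gg1$. So \eqref{bk} gives
\[
|z_1|\ll|I_1|+1,\qquad|z_4|\ll|I_4|+|z_1|+1.
\]
Finally, $z_4=\Zag_{16d}(1/2)=(3-\sqrt2\,\chi_d(2))L(1/2,\chi_d)$ by \eqref{Zfactor}.
\end{proof}

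Square the inequality of Lemma \ref{lem lower} and sum it over $L+1<d\le2L+1$. By \eqref{Jutila},
\[
L\log^3L\ll\frac1{XL^{1/2}}\sum_{L<l\le2L}\Delta(X,l)^2+L.
\]
This gives the lower bound in \eqref{mean1} for large $X$, and completes the proof of Theorem \ref{thm mean}.

It remains to prove Corollary \ref{cor Lindelof}. If (i) holds, then $z_k\ll X^\epsilon$ by \eqref{Zfactor}, since $k(k+4l)>0$. Lemma \ref{lem upper} then gives (ii). Clearly (ii) implies (iii). Assume (iii), and let $d$ be a large positive fundamental discriminant. Take $l=d-1$, define $X$ by $l=X^{2-\eta}$, and put $G=X^\eta$. Lemma \ref{lem lower} gives
\[
L(1/2,\chi_d)\ll X^{3/2}l^{-3/4}=X^{3\eta/4},
\]
and (i) follows because $\eta$ is arbitrary. Lastly, if \eqref{mean2} held with $5/12$ replaced by $1/4+\theta$, where $0\le\theta<1/6$, then Lemma \ref{lem lower} with $X=l$ would give $L(1/2,\chi_d)\ll d^{\theta+\epsilon}$.

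\begin{rem}
On average the smoothing can also be removed in the whole range. The mean of $|\mathbf 1_{(T,2T]}(r)-\omega_T(r)|$ over $T\in[X,2X]$ is $O(G/X)$. So by \eqref{window} with $U\asymp X$, the mean of $|E^\sharp(T,l)-E(T,l)|$ is $O(GX^{1+\epsilon})$ for $l\le X^2$. Taking $G=X^\epsilon$ and using \eqref{mean1}, we obtain for $1\le L\le X^{2-\eta}$
\[
\frac1{LX}\sum_{L<l\le2L}\int_X^{2X}|E^\sharp(T,l)|dT\ll X^{1+\epsilon}.
\]
\end{rem}

\begin{thebibliography}{99}

\bibitem{AR} A. Acosta Reche, \emph{On the prime geodesic theorem}, arXiv:2610.01998.

\bibitem{Bl} R. Balasubramanian, \emph{An improvement on a theorem of Titchmarsh on the mean square of $|\zeta(\frac12+it)|$}, Proc. London Math. Soc. (3) 36 (1978), 540--576.

\bibitem{Bal} O. Balkanova, \emph{The first moment of Maass form symmetric square $L$-functions}, Ramanujan J. 55 (2021), 761--781. Statement numbers refer to arXiv:1912.05157.

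\bibitem{Bal2} O. Balkanova, \emph{Asymptotics of a Gauss hypergeometric function related to moments of symmetric square $L$-functions I}, arXiv:2408.05615.

\bibitem{BF0} O. Balkanova and D. Frolenkov, \emph{The mean value of symmetric square $L$-functions}, Algebra Number Theory 12 (2018), 35--59.

\bibitem{BF1} O. Balkanova and D. Frolenkov, \emph{Non-vanishing of Maass form symmetric square $L$-functions}, J. Math. Anal. Appl. 500 (2021), 125148.

\bibitem{BF2} O. Balkanova and D. Frolenkov, \emph{Hybrid subconvexity for Maass form symmetric-square $L$-functions}, arXiv:2408.06735.

\bibitem{BF3} O. Balkanova and D. Frolenkov, \emph{Moments and non-vanishing of Maass form symmetric square $L$-functions in short intervals}, arXiv:2609.11119.

\bibitem{CI} J. B. Conrey and H. Iwaniec, \emph{The cubic moment of central values of automorphic $L$-functions}, Ann. of Math. (2) 151 (2000), 1175--1216.

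\bibitem{Fr} D. Frolenkov, \emph{Asymptotics of a Gauss hypergeometric function related to moments of symmetric-square $L$-functions II}, arXiv:2408.05619.

\bibitem{HB} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. 72 (1995), 235--275.

\bibitem{HL} J. Hoffstein and P. Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, Ann. of Math. (2) 140 (1994), 161--181.

\bibitem{IJ} A. Ivi\'c and M. Jutila, \emph{On the moments of Hecke series at central points II}, Funct. Approx. Comment. Math. 31 (2003), 93--108.

\bibitem{J} M. Jutila, \emph{On the mean value of $L(\frac12,\chi)$ for real characters}, Analysis 1 (1981), 149--161.

\bibitem{KY} R. Khan and M. P. Young, \emph{Moments and hybrid subconvexity for symmetric-square $L$-functions}, J. Inst. Math. Jussieu 22 (2023), 2029--2073.

\bibitem{Kuz} N. V. Kuznetsov, \emph{Petersson's conjecture for cusp forms of weight zero and Linnik's conjecture. Sums of Kloosterman sums}, Math. USSR-Sb. 39 (1981), 299--342.

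\bibitem{Ng} M.-H. Ng, \emph{Moments of automorphic $L$-functions}, PhD thesis, University of Hong Kong, 2016.

\bibitem{PY} I. Petrow and M. P. Young, \emph{The fourth moment of Dirichlet $L$-functions along a coset and the Weyl bound}, Duke Math. J. 172 (2023), 1879--1960.

\bibitem{Tang} H. Tang, \emph{Central value of the symmetric square $L$-functions related to Hecke--Maass forms}, Lith. Math. J. 56 (2016), 251--267.

\bibitem{Z} D. Zagier, \emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields}, in: Modular Functions of One Variable VI, Lecture Notes in Math. 627, Springer, 1977, 105--169.

\end{thebibliography}

\end{document}
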